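\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,pifont,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\EE}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}

\title[The sharp compatibility condition for singular patches]{Singular patches in stratified flows:\\ the sharp compatibility condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

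\begin{document}

\begin{abstract}
We study the planar Boussinesq system when the initial vorticity is a patch with singular boundary. We prove local well-posedness, uniformly in the viscosity and the conductivity and with no loss of H\"older regularity, as soon as the gradient of the $C^{1+s}$ initial density vanishes on the singular set. This removes the additional assumptions and the loss in the viscous theorem of Hmidi, Houamed and Zerguine. We then show that the remaining condition is necessary. If the density gradient is nonzero at a corner, of any angle, the inviscid system has no solution with bounded vorticity and Lipschitz density on any time interval. Thus a piecewise $C^{1+s}$ patch generates such a solution if and only if the density gradient vanishes at every corner. Cusps require no condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A standard model for a planar fluid driven by buoyancy is the Boussinesq system
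\begin{equation}\label{B}
\left\{\begin{array}{l}
\partial_t v+v\cdot\nabla v-\mu\Delta v+\nabla p=\rho\,\vec e_2,\qquad \Div v=0,\\
\partial_t\rho+v\cdot\nabla\rho-\kappa\Delta\rho=0,\\
(v,\rho)|_{t=0}=(v_0,\rho_0),
\end{array}\right.\tag{B$_{\mu,\kappa}$}
\end{equation}
posed in $\RR^2$. Here $v$ is the velocity, $\rho$ the density, $\mu\geqslant0$ the viscosity and $\kappa\geqslant0$ the conductivity. The vorticity $\omega=\partial_1v^2-\partial_2v^1$ solves
\begin{equation}\label{vort}
\partial_t\omega+v\cdot\nabla\omega-\mu\Delta\omega=\partial_1\rho .
\end{equation}
We take $\omega_0=\mathbf 1_{\Omega_0}$, with $v_0$ given by the Biot--Savart law. To bound $\omega$ through \eqref{vort} one needs a bound for $\nabla\rho$. But $\nabla\rho$ is stretched by $\nabla v$, which is unbounded near a corner of $\Omega_0$. We first recall what is known about this difficulty.

\smallskip
\noindent\ding{202} \textit{Constant density.} Chemin \cite{Chemin} proved that the Euler equations preserve the $C^{1+s}$ regularity of a patch, also away from a singular set. Cusps were studied by Danchin \cite{Danchin-cusp}. Elgindi and Jeong \cite{EJ} derived an asymptotic model for a corner, and Elgindi and Jo \cite{EJo} used it to prove cusp formation from acute angles. For the Navier--Stokes equations, estimates uniform in the viscosity are due to Danchin \cite{Danchin-visc} and Hmidi \cite{Hmidi-reg} for regular patches. Hmidi \cite{Hmidi-sing} treated singular patches, with an arbitrarily small loss of regularity.

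\smallskip
\noindent\ding{203} \textit{The inviscid Boussinesq system.} For general bounded $\omega_0$ and $\nabla\rho_0$ there is norm inflation, see Elgindi and Masmoudi \cite{EM} and Bianchini, Hientzsch and Iandoli \cite{BHI}. Nonexistence in $H^2$ is studied in \cite{BMZ}. These results concern specially constructed data. In the positive direction, Hassainia and Hmidi \cite{HH} solved the problem locally for regular patches, and for singular patches when $\rho_0$ is constant near the singular set $\Sigma_0$; see also \cite{MZ}. Hmidi, Houamed and Zerguine \cite[Theorem 1.1]{HHZ} weakened this to
\begin{equation}\label{compat}
\rho_0\in C^{1+s},\qquad \nabla\rho_0=0\quad\text{on }\Sigma_0 .
\end{equation}
They left open whether any compatibility condition is needed.

\smallskip
\noindent\ding{204} \textit{Vanishing conductivity.} For $\mu=0$ and fixed $\kappa>0$, global Yudovich solutions were constructed by Danchin and Paicu \cite{DP}. Bounds uniform in $\kappa$ were obtained by Meddour \cite{Meddour} for regular patches. For singular patches the best result we know is \cite[Theorem 1.2]{HHZ}. It takes $\mu=0$ and assumes that $\rho_0\in C^{2+s}\cap W^{2,a}$, that both $\nabla\rho_0$ and $\nabla^2\rho_0$ vanish on $\Sigma_0$, and that $\Sigma_0$ is thin. The boundary is then shown to be $C^{1+s'}$ off the singular set for $s'<s$. Its authors expect \eqref{compat} to suffice, and they leave open the estimates in H\"older spaces that would avoid the loss.

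\medskip
\noindent\ding{70} \textbf{Aims and main results.} We answer these three questions. Fix $s\in(0,1)$ and $a\in(1,\infty)$, and put $b\triangleq\max(a,4)$. We look for solutions in the class $\YY_T$ defined by
$$
v\in L^\infty(0,T;W^{1,b}),\qquad \omega,\ \rho,\ \nabla\rho\in L^\infty(0,T;L^a\cap L^\infty).
$$
We write $\Psi_t$ for the flow of $v$, and set $\Sigma_t\triangleq\Psi_t(\Sigma_0)$, $d_t(x)\triangleq d(x,\Sigma_t)$ and $\ln^+r\triangleq\max(1,-\ln r)$. As in \cite{Chemin,HH,HHZ}, a bounded domain $\Omega_0$ is \textit{of class $C^{1+s}$ outside} a closed set $\Sigma_0\subset\partial\Omega_0$ if there are $f_0\in C^{1+s}(\RR^2)$, a neighborhood $V$ of $\partial\Omega_0$ and $c,\gamma>0$ with
\begin{equation}\label{nondeg}
\partial\Omega_0=V\cap\{f_0=0\},\qquad |\nabla f_0|\geqslant c\,d_0^{\gamma}\quad\text{in }V .
\end{equation}
Our first result, whose general form is Theorem \ref{th-gen}, reads as follows.

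\begin{theorem}\label{th1}
Let $\Omega_0$ be of class $C^{1+s}$ outside a closed set $\Sigma_0$, and let $\omega_0=\mathbf 1_{\Omega_0}$. Let $\rho_0\in C^{1+s}\cap W^{1,a}$ satisfy $\nabla\rho_0=0$ on $\Sigma_0$. There are $T,C_0>0$ such that, for every $(\mu,\kappa)\in[0,1]^2$, the system \eqref{B} has a unique solution in $\YY_T$. Its norm in $\YY_T$ is at most $C_0$, and
$$
|\nabla v(t,x)|\leqslant C_0\ln^+d_t(x),\qquad |\nabla\rho(t,x)|\leqslant C_0\big(d_t(x)+\sqrt\kappa\big)^{s/2}.
$$
Moreover, the boundary of $\Psi_t(\Omega_0)$ is locally $C^{1+s}$ outside $\Sigma_t$, uniformly in $(t,\mu,\kappa)$.
\end{theorem}

The second result shows that the condition on $\nabla\rho_0$ is the right one. Call $\Omega_0$ a \textit{curvilinear polygon} if its boundary is a Jordan curve made of finitely many regular arcs, each of class $C^{1+s}$ up to its endpoints. A \textit{corner} is a vertex whose interior angle is not $0$, $\pi$ or $2\pi$.

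\begin{theorem}\label{th2}
Let $\Omega_0$ be a curvilinear polygon, $\omega_0=\mathbf 1_{\Omega_0}$ and $\rho_0\in C^{1+s}\cap W^{1,a}$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\nabla\rho_0$ vanishes at every corner of $\Omega_0$.
\item[(ii)] For some $T>0$, the system \eqref{B} has a unique solution in $\YY_T$ for all $(\mu,\kappa)\in[0,1]^2$, with uniform bounds.
\item[(iii)] For some $T>0$, the inviscid system $(\mathrm B_{0,0})$ has a solution in $\YY_T$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{th1} places no restriction on the size of $\Sigma_0$. Taking $\rho_0=0$ removes, locally in time, the loss in \cite{Hmidi-sing}.
\item The quantitative lower bound in \eqref{nondeg} cannot be dropped, see Remark \ref{rem-nondeg}.
\item The implication (iii)$\Rightarrow$(i) is local, see Theorem \ref{th-non}. It uses no symmetry and no genericity assumption. It does not exclude weaker solutions whose density is not Lipschitz.
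\end{enumerate}
\end{remark}

Let us describe the proofs.

\smallskip
\noindent\textcircled{\textbf a} \textit{The density gradient.} Following \cite{HHZ}, we let the order of vanishing of $\nabla\rho$ decrease in time. We measure it with $d_t^2+\kappa$ in place of $d_t^2$, which turns the weight into a barrier for the transport-diffusion operator. The part of $\nabla v$ that the barrier does not absorb is smaller in $L^b$ than a large power of $\kappa$.

\smallskip
\noindent\textcircled{\textbf b} \textit{Co-normal regularity.} The smoothing effect has a logarithmic loss when it is measured in a global norm. We prove it pointwise, along each trajectory. The loss then occurs only near $\Sigma_t$, where the tangent vector fields vanish.

\smallskip
\noindent\textcircled{\textbf c} \textit{Nonexistence.} At distance $e^{-L}$ from a corner, and for times of order $1/L$, the flow is close to a hyperbolic linear flow given by the model of \cite{EJ,EJo}. This rules out all directions of $\nabla^\perp\rho_0$ except the stable one. The stable direction of the true flow, however, jumps by an amount of order $1/L$ across an edge of the patch. A continuous vector field cannot follow it on both sides, and this gives a contradiction once the stretching is much larger than $L$. The main work is to reach that amount of stretching, which takes a time much longer than $1/L$.

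\medskip
\noindent\ding{70} \textbf{Outline.} Section \ref{sec-tools} contains the linear estimates. Section \ref{sec-visc} proves the existence results and Section \ref{sec-inv} the nonexistence result. Uniqueness and the inviscid limit are treated in Section \ref{sec-limit}. Two weighted estimates are proved in the appendix.

\section{Tools for the singular patch problem}\label{sec-tools}

\subsection{Notation and setting}
We write $D_t\triangleq\partial_t+v\cdot\nabla$, and matrices carry the operator norm. The Littlewood--Paley blocks are $\Delta_q$, $q\geqslant-1$, and $\Delta_{<q}\triangleq\sum_{j<q}\Delta_j$. The norm of $C^\sigma$ is $\|u\|_\sigma\triangleq\sup_q2^{q\sigma}\|\Delta_qu\|_{L^\infty}$. We refer to \cite{BCD} for these notions.

A \textit{$q$-kernel} is a function $k$ with $|\nabla^nk(y)|\leqslant C_n2^{q(2+n)}(1+2^q|y|)^{-5}$ for all $n$. Examples are the kernels of $\Delta_q$, of $\nabla^2\Delta^{-1}\Delta_q$ for $q\geqslant0$, and of $e^{c\nu4^qt}e^{\nu t\Delta}\Delta_q$ for $\nu t\leqslant1$, where $c>0$ is absolute. For such kernels,
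\begin{equation}\label{comm}
\|k*(Xu)-X\,(k*u)\|_{L^\infty}\lesssim2^{-qs}\|X\|_s\|u\|_{L^\infty}.
\end{equation}

In this section $\Sigma_0$ is compact, and $v$ is smooth and divergence-free on $[0,T]\times\RR^2$, with bounded derivatives. We assume that
\begin{gather}
\|v\|_{L^\infty}+\|\omega\|_{L^\infty}\leqslant M,\quad \sup_{p\geqslant b}\tfrac1p\|\nabla v\|_{L^p}\leqslant M,\quad |v(x)-v(y)|\leqslant M|x-y|\ln^+|x-y|,\label{HM}\\
|\nabla v(t,x)|\leqslant W\ln^+d_t(x),\label{HW}
\end{gather}
where $1\leqslant M\leqslant W$ and $MT\leqslant\ln2$. Implicit constants may depend on $s$, $b$, $M$ and on the constant $K$ below. They never depend on $W$, $h$ or the diffusion coefficients.

By \eqref{HM}, the quantity $\ln^+|\Psi_tx-\Psi_ty|$ changes at most by a factor $2$ on $[0,T]$. The same is then true of $\ln^+d_t(\Psi_tx)$. Fix $h\in(0,e^{-1}]$ and put
$$\Lambda\triangleq7W\ln(1/h).$$
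Using \eqref{HW} when $|x-y|\leqslant h^7$ and \eqref{HM} otherwise, we get
\begin{equation}\label{lip}
d_t(x)\geqslant h^6\quad\Longrightarrow\quad|v(t,x)-v(t,y)|\leqslant\Lambda|x-y|\quad\text{for all }y\in\RR^2 .
\end{equation}
The sets $\{d_t<h^3\}$ and $\{d_t\geqslant h^2\}$ are at distance at least $h^3$, and
\begin{equation}\label{gap}
(q+2)(1+2^qh^3)^{-1}\lesssim\ln(1/h)\leqslant\Lambda\qquad(q\geqslant-1).
\end{equation}

\subsection{Stationary estimates}
The next lemma is a variant of Chemin's estimates \cite{Chemin}. As in Serfati's approach \cite{Serfati}, nothing is required of $\Div X$.

\begin{lemma}\label{lem-stat}
Let $X\in C^s$ and $\mathcal D\triangleq\|X\|_s+\|\Div(\omega X)\|_{s-1}$.
\begin{enumerate}
\item If $X(x)\neq0$, then $|\nabla v(x)|\lesssim\ln\big(e+\mathcal D/|X(x)|\big)$. This does not use \eqref{HW}.
\item If $\supp X\subset\{d_t\geqslant h^2\}$, then $\|X\cdot\nabla v\|_s\lesssim\Lambda\|X\|_s+\mathcal D$.
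\item For Lipschitz $\rho$, $\|\Div(X\partial_1\rho)\|_{s-1}\lesssim\|X\cdot\nabla\rho\|_s+\|X\|_s\|\nabla\rho\|_{L^\infty}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $q\geqslant0$, \eqref{comm} gives $X\cdot\nabla\Delta_qv=\nabla^\perp\Delta^{-1}\Delta_q\Div(\omega X)+O(2^{-qs}\|X\|_s)$. Hence
\begin{equation}\label{Xv}
\|X\cdot\nabla\Delta_qv\|_{L^\infty}\lesssim2^{-qs}\mathcal D,
\end{equation}
and this is clear for $q=-1$.

(1) A traceless $2\times2$ matrix is controlled by its antisymmetric part and its value on one unit vector. Apply this to $\nabla(v-\Delta_{<N}v)(x)$, and use $\|\nabla\Delta_{<N}v\|_{L^\infty}\lesssim N+1$. We get $|\nabla v(x)|\lesssim N+1+2^{-Ns}\mathcal D/|X(x)|$, and we optimize in $N$.

(2) By \eqref{Xv}, it remains to bound $\int k(x-y)(X(y)-X(x))\cdot\nabla v(y)\,dy$, where $k$ is the kernel of $\Delta_q$. On $\{d_t(y)\geqslant h^3\}$ we use $|\nabla v|\leqslant\Lambda$. On the complement the integrand vanishes unless $|x-y|\geqslant h^3$. There, H\"older's inequality with $p=b+q+1$ gives the bound $C2^{-qs}\|X\|_s(q+2)(1+2^qh^3)^{-1}$, and \eqref{gap} applies.

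(3) By \eqref{comm}, both $\Delta_q\Div(X\partial_1\rho)$ and $\partial_1\Delta_q(X\cdot\nabla\rho)$ differ from $X\cdot\nabla\partial_1\Delta_q\rho$ by at most $C2^{q(1-s)}\|X\|_s\|\nabla\rho\|_{L^\infty}$.
\end{proof}

\subsection{Smoothing effects along trajectories}
Let $\nu\in[0,1]$ and $(D_t-\nu\Delta)u=g$. Let $x(t)$ be a trajectory and $k_t$ the kernel of $e^{\nu t\Delta}\Delta_q$. Differentiating $(k_{t-\tau}*u(\tau))(x(\tau))$ in $\tau$ gives
\begin{equation}\label{duh}
\begin{split}
\Delta_qu(t,x(t))&=(k_t*u(0))(x(0))+\int_0^t\big[(k_{t-\tau}*g(\tau))(x(\tau))+I(\tau)\big]d\tau,\\
I(\tau)&\triangleq\int\nabla k_{t-\tau}(x(\tau)-y)\cdot\big(v(\tau,x(\tau))-v(\tau,y)\big)u(\tau,y)\,dy .
\end{split}
\end{equation}
Since $\Div v=0$, a constant may be subtracted from $u$ in $I$. The formula also holds with $\nabla^n\Delta_q$ in place of $\Delta_q$. Freezing the drift along a trajectory is a known device in Schauder theory, see for instance \cite{HWZ}.

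\begin{proposition}\label{prop-td}
Let $\sigma\in\{s,s-1\}$ and $u\in L^\infty(0,T;C^\sigma)$ with $\supp u(t)\subset\{d_t\geqslant h^2\}$. Then
$$
\|u(t)\|_\sigma\lesssim\|u(0)\|_\sigma+\Lambda\int_0^t\|u\|_\sigma\,d\tau+\sup_q\int_0^te^{-c\nu4^q(t-\tau)}2^{q\sigma}\|\Delta_qg\|_{L^\infty}d\tau .
$$
\end{proposition}

\begin{proof}
It suffices to show that $|I|\lesssim\Lambda2^{-q\sigma}\|u\|_\sigma$. Write $x=x(\tau)$. If $\sigma=s$, replace $u(y)$ by $u(y)-u(x)$. This vanishes unless $x$ or $y$ lies in $\supp u$, and then \eqref{lip} applies.

If $\sigma=s-1$, note that $v$ is $\Lambda$-Lipschitz on $\{d_\tau\geqslant h^3\}\cup\{x\}$, by \eqref{lip}. We may replace $v$ in $I$ by a Lipschitz extension from this set. Then $I=\langle u,\Phi\rangle$ with $\|\Phi\|_{L^1}+2^{-q}\|\nabla\Phi\|_{L^1}\lesssim\Lambda$, so that $\|\Phi\|_{B^{1-s}_{1,1}}\lesssim\Lambda2^{q(1-s)}$.
\end{proof}

We now estimate the commutator $\mathcal C(X,w)\triangleq\Delta(Xw)-X\Delta w=w\Delta X+2\nabla w\cdot\nabla X$.

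\begin{proposition}\label{prop-comm}
Let $u$ be a smooth bounded solution of $(D_t-\nu\Delta)u=g$. Assume either that $|u|+|g|\leqslant K$ and $w=u$, or that $g=0$, $|\nabla u|\leqslant K$ and $w=\partial_iu$. If $\supp X(t)\subset\{d_t\geqslant h^2\}$, then for all $q$
$$
\nu\int_0^te^{-c\nu4^q(t-\tau)}2^{qs}\|\Delta_q\mathcal C(X,w)\|_{L^\infty}d\tau\lesssim\sup_{\tau\leqslant t}\|X(\tau)\|_s+\Lambda\int_0^t\|X\|_s\,d\tau .
$$
\end{proposition}

\begin{proof}
Put $\Lambda_j(t,x)=\Lambda$ if $d_t(x)\geqslant h^3$, and $\Lambda_j(t,x)=j+2$ otherwise. We claim that, for $n=0,1$,
\begin{equation}\label{smooth}
\nu4^j\,2^{-jn}|\nabla^n\Delta_jw(t,x)|\lesssim\nu4^je^{-c\nu4^jt}+\Lambda_j(t,x).
\end{equation}
Indeed, write $2^{-jn}\nabla^n\Delta_jw$ by \eqref{duh} along the trajectory ending at $x$, subtracting $u(x(\tau))$ in $I$ when $w=\partial_iu$. If $d_t(x)\geqslant h^3$, this trajectory stays in $\{d_\tau\geqslant h^6\}$ and we use \eqref{lip}. Otherwise we use \eqref{HM}. In both cases the time integrand is at most $Ce^{-c\nu4^j(t-\tau)}\Lambda_j(t,x)$, which gives \eqref{smooth}.

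Now use Bony's decomposition. The terms $\mathcal C(\Delta_{<j-1}X,\Delta_jw)$ and $\mathcal C(\Delta_jX,\Delta_{<j-1}w)$ have frequencies of size $2^j$ and are bounded by $C2^{j(2-s)}\|X\|_s$. For the remaining terms, let $|j'-j|\leqslant1$. We have $|\nabla^n\Delta_{j'}X|\lesssim2^{j(n-s)}\|X\|_s$, with an additional factor $(1+2^jh^3)^{-1}$ on $\{d_t<h^3\}$ because of the support of $X$. So \eqref{smooth} and \eqref{gap} give, everywhere,
$$\nu|\mathcal C(\Delta_{j'}X,\Delta_jw)|\lesssim2^{-js}\|X\|_s\big(\nu4^je^{-c\nu4^jt}+\Lambda\big).$$
Altogether,
$$
\nu2^{qs}\|\Delta_q\mathcal C(X,w)(t)\|_{L^\infty}\lesssim\|X(t)\|_s\Big(\nu4^q+\Lambda+\sum_{j\geqslant q-4}2^{(q-j)s}\nu4^je^{-c\nu4^jt}\Big).
$$
Integration in time ends the proof.
\end{proof}

\section{Viscous case: uniform well-posedness}\label{sec-visc}

\subsection{General statement and consequences}
The push-forward of a vector field $X_0$ is defined by $X_t\circ\Psi_t=X_0\cdot\nabla\Psi_t$. We set
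$$
\NN(t)\triangleq\|X_t\|_s+\|\Div(\omega(t)X_t)\|_{s-1}+\|X_t\cdot\nabla\rho(t)\|_s .
$$

\begin{theorem}\label{th-gen}
Let $\Sigma_0$ be compact, possibly empty, and let $m\in(0,1)$ and $\beta>0$. Let $\omega_0\in L^1\cap L^\infty$ and $\rho_0\in W^{1,a}\cap W^{1,\infty}$, with $|\nabla\rho_0|\lesssim d_0^m$. Assume that for each $x\notin\Sigma_0$, with $h=\min(d_0(x)/2,e^{-1})$, there is a vector field $X_0$ such that
\begin{equation}\label{adm}
\supp X_0\subset\{d_0\geqslant h\},\qquad|X_0(x)|\geqslant1,\qquad\NN(0)\leqslant h^{-\beta}.
\end{equation}
Then there are $T,C_0>0$ such that, for all $(\mu,\kappa)\in[0,1]^2$, the system \eqref{B} has a unique solution in $\YY_T$. Its norm is at most $C_0$, and
$$|\nabla v|\leqslant C_0\ln^+d_t,\qquad|\nabla\rho|\leqslant C_0(d_t+\sqrt\kappa)^{m/2}.$$
For every $h\in(0,e^{-1}]$ and every $X_0$ supported in $\{d_0\geqslant h\}$ with $\NN(0)<\infty$, we have
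$$\NN(t)\leqslant h^{-C_0}\NN(0),\qquad |X_t\circ\Psi_t|\geqslant h^{C_0}|X_0|,$$
and $\Psi_t$ maps the integral curves of $X_0$ to integral curves of $X_t$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th1}]
We take $m=s$. Given $x\notin\Sigma_0$, let $\chi$ be a standard bump function on $B(x,c_1h)$ with $\chi(x)=1$, where $c_1$ is small and fixed. If this ball does not meet $\partial\Omega_0$, take $X_0=\chi\vec e_1$. Otherwise it lies in $V\setminus\Sigma_0$, where $\Div(\mathbf 1_{\Omega_0}\nabla^\perp f_0)=0$, and we take $X_0=\chi\nabla^\perp f_0/|\nabla f_0(x)|$. Then \eqref{adm} follows from \eqref{nondeg}. Near a point of $\partial\Omega_0\setminus\Sigma_0$, the boundary is an integral curve of such a field. Its image is an integral curve of $X_t$, which is $C^s$ and does not vanish on it. So the image is $C^{1+s}$.
\end{proof}

\begin{proof}[Proof of $\mathrm{(i)}\Rightarrow\mathrm{(ii)}$ in Theorem \ref{th2}]
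Let $\Sigma_0$ be the set of corners. We apply Theorem \ref{th-gen} with $m=s$ and with $s'=s/(1+s)$ in place of $s$. Outside fixed neighborhoods of the cusps, the ball $B(x,c_1h)$ meets $\partial\Omega_0$ in at most one $C^{1+s}$ graph $x_2=g(x_1)$, in suitable axes. We take $X_0=\chi\,(1,g'(x_1))$, or $\chi\vec e_1$ if there is no graph.

Near a cusp, $\Omega_0$ or its complement is a horn $\mathcal H=\{g_1(x_1)<x_2<g_2(x_1)\}$, where $g_1,g_2\in C^{1+s}$ vanish for $x_1\leqslant0$. Put $k=g_2-g_1\geqslant0$. Since $0\leqslant k(x_1)+k'(x_1)r+C|r|^{1+s}$ for small $r$ of either sign, we have $|k'|\lesssim k^{s'}$ near the tip; compare \cite{LV}. Let $\varsigma$ be equal to $g_1'$ below the horn, equal to $g_2'$ above it, and affine in $x_2$ inside. Consider two points at distance $r$. If $k\lesssim r$ at one of them, the increment of $\varsigma$ is $O(r^{s'})$. Otherwise it is $O(r^s+k^{s'}r/k)=O(r^{s'})$. So $X=(1,\varsigma)$ is $C^{s'}$. It is tangent to both arcs, whence
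$$\Div(\mathbf 1_{\mathcal H}X)=\partial_2\varsigma\in C^{s'-1},\qquad\Div(\mathbf 1_{\mathcal H^c}X)=0 .$$
A cutoff of $X$ satisfies \eqref{adm}.
\end{proof}

\subsection{A priori estimates}
In this subsection $\mu,\kappa\in(0,1]$, and $(v,\rho)\in\YY_T$ is a solution which is continuous in time with values in $W^{k,b}$ for all $k$. We put $\phi\triangleq\min(1,d_t^2+\kappa)$ and assume that
\begin{equation}\label{HK}
|\nabla\rho(0)|\leqslant K_0\,\phi(0)^{m/2},\qquad|\nabla\rho|\leqslant8K_0\quad\text{on }[0,T],\qquad T\leqslant1 .
\end{equation}
Then $\|\omega(t)\|_{L^\infty}\leqslant\|\omega(0)\|_{L^\infty}+8K_0$, and the Lebesgue norms of $\rho$ do not increase. By the Calder\'on--Zygmund inequality,
\begin{gather*}
\|\omega(t)\|_{L^a}\leqslant\|\omega(0)\|_{L^a}+\int_0^t\|\nabla\rho\|_{L^a},\qquad\|\nabla\rho(t)\|_{L^a}\leqslant\|\nabla\rho(0)\|_{L^a}+CK_0\int_0^t\|\omega\|_{L^a},\\
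\|v(t)\|_{L^b}\leqslant\|v(0)\|_{L^b}+C\int_0^t\big[(\|v\|_{L^b}+\|\omega\|_{L^b})\|\omega\|_{L^b}+\|\rho\|_{L^b}\big].
\end{gather*}
Gronwall's lemma bounds the $\YY_T$ norm. So \eqref{HM} holds with a constant $M$ depending only on $K_0$ and on the Lebesgue norms of the data. We also assume \eqref{HW} and $MT\leqslant\ln2$.

\subsubsection{A barrier for the density gradient}

\begin{proposition}\label{prop-bar}
If $T$ is small in terms of $m,b,M,W$, then $|\nabla\rho|\leqslant4K_0\,\phi^{m/4}$ on $[0,T]$.
\end{proposition}

\begin{proof}
Set
$$A=W+4e^4Mb,\qquad\lambda=\ln(e/\kappa),\qquad \mathcal V=A\ln(e/\phi)\leqslant A\lambda,\qquad g=(|\nabla v|-\mathcal V)_+ .$$
Where $d_t^2\geqslant\kappa$, \eqref{HW} gives $g=0$. Elsewhere $\mathcal V\geqslant A\lambda/2$. Hence $g\leqslant|\nabla v|\mathbf 1_{|\nabla v|>A\lambda/2}$, and \eqref{HM} with $p=b(1+\lambda)\leqslant2b\lambda$ yields
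$$\|g\|_{L^b}\leqslant Mp\,\big(2Mp/(A\lambda)\big)^\lambda\leqslant2Mb\,e^{-3\lambda}.$$
Let $z\geqslant0$ be the bounded classical solution of $(D_t-\kappa\Delta-A\lambda)z=8K_0g$ with $z(0)=0$. By Nash's estimate \cite{Nash,CL}, the propagator of $D_t-\kappa\Delta$ over a time $t$ maps $L^b$ to $L^\infty$ with norm at most $C(\kappa t)^{-1/b}$, for any divergence-free drift. If $AT\leqslant1$ and $T$ is small, we get
$$z\leqslant CK_0MT^{1/2}\kappa^{-1/b}e^{-2\lambda}\leqslant K_0\kappa .$$

Let $\alpha(t)=m/2-(A+2M+5)t$, which is at least $m/4$ for small $T$, and put $\Phi=3K_0(\phi/e)^{\alpha(t)}$. It suffices to prove that $|\nabla\rho|-z<\Phi$. This holds at $t=0$ and near spatial infinity. Suppose that equality first occurs at $(t,x)$. At this point $\nabla\rho\neq0$ and
\begin{equation}\label{sub}
(D_t-\kappa\Delta)(|\nabla\rho|-z)\leqslant|\nabla v||\nabla\rho|-A\lambda z-8K_0g\leqslant \mathcal V\Phi .
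\end{equation}
If $\phi(t,x)=1$, let $\tilde\phi\equiv1$. Otherwise choose $y\in\Sigma_0$ with $|x-\Psi_ty|=d_t(x)$, and let $\tilde\phi(t',x')=|x'-\Psi_{t'}y|^2+\kappa$. In both cases $\tilde\phi\geqslant\phi$, with equality at $(t,x)$. At this point $|D_t\tilde\phi|\leqslant2M\phi\ln(e/\phi)$ and $\kappa\Delta\tilde\phi\leqslant4\phi$. By concavity, $\tilde\Phi=3K_0(\tilde\phi/e)^\alpha$ satisfies there
$$(D_t-\kappa\Delta)\tilde\Phi\geqslant(-\alpha'-2M-4)\ln(e/\phi)\,\Phi>\mathcal V\Phi .$$
But $|\nabla\rho|-z-\tilde\Phi$ attains at $(t,x)$ its maximum over $[0,t]\times\RR^2$. This contradicts \eqref{sub}.
\end{proof}

\subsubsection{Co-normal regularity without loss}

\begin{proposition}\label{prop-con}
If $\supp X_0\subset\{d_0\geqslant h\}$, then
$$\NN(t)\leqslant C\NN(0)\,h^{-CWt},\qquad|X_t\circ\Psi_t|\geqslant h^{7Wt}|X_0|,$$
with $C$ independent of $W,h,\mu,\kappa$.
\end{proposition}

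\begin{proof}
The field $X=X_t$ is supported in $\{d_t\geqslant h^2\}$, where $|\nabla v|\leqslant\Lambda$, and it solves $D_tX=X\cdot\nabla v$. This gives the lower bound. Since the solution is smooth, $\NN$ is finite. A direct computation gives
\begin{align*}
(D_t-\kappa\Delta)(X\cdot\nabla\rho)&=-\kappa\textstyle\sum_i\mathcal C(X^i,\partial_i\rho),\\
(D_t-\mu\Delta)\Div(\omega X)&=-\mu\Div\mathcal C(X,\omega)+\Div(X\partial_1\rho).
\end{align*}
Proposition \ref{prop-td} with $\nu=0$ and Lemma \ref{lem-stat}(2) yield
$$\sup_{\tau\leqslant t}\|X_\tau\|_s\lesssim\NN(0)+\Lambda\int_0^t\NN .$$
Propositions \ref{prop-td} and \ref{prop-comm} and Lemma \ref{lem-stat}(3) yield
$$\|X\cdot\nabla\rho(t)\|_s+\|\Div(\omega X)(t)\|_{s-1}\lesssim\NN(0)+\sup_{\tau\leqslant t}\|X_\tau\|_s+\Lambda\int_0^t\NN .$$
We conclude by Gronwall's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{th-gen}}
\ding{202} \textit{Approximation.} Let $J_n$ be a standard mollifier at scale $1/n$. We solve the system with $\mu_n=\max(\mu,1/n)$, $\kappa_n=\max(\kappa,1/n)$ and data $(J_nv_0,J_n\rho_0)$. Since $b>2$, the usual fixed point argument in $L^b$ gives a smooth solution, which continues as long as its $L^b$ norm is bounded. As $1/n\leqslant\sqrt{\kappa_n}$, the first condition in \eqref{HK} holds with $K_0$ independent of $n,\mu,\kappa$.

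For bounded $u$, the commutator $[X_0,J_n]u$ is $O(n^{-s}\|X_0\|_s\|u\|_{L^\infty})$. Its increment over a distance $r\leqslant1/n$ is $O((r^s+n^{1-s}r)\|X_0\|_s\|u\|_{L^\infty})$. So it is bounded in $C^s$, and mollification increases $\NN(0)$ at most by a constant factor.

\smallskip
\noindent\ding{203} \textit{Uniform time.} Assume \eqref{HK} and \eqref{HW} on $[0,T]$, with $WT\leqslant\ln2$ and $T$ as in Proposition \ref{prop-bar}. That proposition improves $8K_0$ to $4K_0$. For $x\notin\Sigma_0$, apply Lemma \ref{lem-stat}(1) and Proposition \ref{prop-con} to the field in \eqref{adm}. We get
$$|\nabla v(t,\Psi_tx)|\leqslant C(1+Wt)\ln(1/h)\leqslant C_1\ln^+d_t(\Psi_tx),$$
with $C_1$ independent of $W$. The choice $W=\max(2C_1,M)$ thus improves \eqref{HW} by a factor $2$. The improved bounds hold at $t=0$. The quantities $\|\nabla\rho\|_{L^\infty}$ and $\|\nabla v/\ln^+d_t\|_{L^\infty}$ are continuous in time. Hence the approximate solutions exist, with all these bounds, up to a time $T$ independent of $n,\mu,\kappa$.

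\smallskip
\noindent\ding{204} \textit{Convergence.} Along a subsequence, $v_n$, $\rho_n$, the flows and their inverses converge locally uniformly. The limit is a solution in $\YY_T$, and the pointwise bounds pass to weak limits. The fields $X_{t,n}$ are bounded in $C^s$, and the flows are locally equi-Lipschitz outside $\Sigma_0$. So $X_{t,n}\to X_t$ locally uniformly, and the bounds of Proposition \ref{prop-con} pass to the limit. If $\gamma'=X_0(\gamma)$, then $(\Psi_{t,n}\circ\gamma)'=X_{t,n}(\Psi_{t,n}\circ\gamma)$, and this identity passes to the limit as well. Uniqueness follows from Proposition \ref{prop-stab}.\qed

\section{Inviscid case: necessity of the compatibility condition}\label{sec-inv}

\subsection{General statement and reductions}
The next result gives (iii)$\Rightarrow$(i) in Theorem \ref{th2}. Since (ii)$\Rightarrow$(iii) is obvious, it completes the proof of that theorem.

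\begin{theorem}\label{th-non}
Let $\Gamma$ be a sector with vertex $x_0$ and opening $\theta\in(0,\pi)\cup(\pi,2\pi)$. Let $\omega_0\in L^\infty$ and $\rho_0\in C^{1+s}$ satisfy
$$\big|\{\omega_0\neq\mathbf 1_\Gamma\}\cap B(x_0,r)\big|\lesssim r^{2+s},\qquad\nabla\rho_0(x_0)\neq0 .$$
Then for no $T>0$ does $(\mathrm B_{0,0})$ have a solution on $[0,T]\times\RR^2$ with $v$ continuous and with $v$, $\omega$, $\nabla\rho$ bounded.
\end{theorem}

In the rest of this section we assume that such a solution exists. Constants may depend on it, and we reduce $T$ when needed. We identify $\RR^2$ with $\mathbb C$ and write $z\wedge w=\im(\bar zw)$.

We use the frame that moves with $\Psi_t(x_0)$, so that $x_0=0$ and $v(t,0)=0$. A reflection changes the sign of the vorticity, and $-\mathbf 1_\Gamma=-1+\mathbf 1_{\Gamma^c}$. So we may assume that $\theta<\pi$, provided that we replace $\mathbf 1_\Gamma$ by $c_0+\mathbf 1_\Gamma$ with $c_0\in\{0,-1\}$. Then $\Gamma=\RR_+\xi_1+\RR_+\xi_2$, with $|\xi_1|=1$ and $\xi_2=e^{i\theta}\xi_1$. We shall also rotate the axes, and therefore write
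$$D_t\omega=\mathbf n\cdot\nabla\rho,\qquad D_t\rho=0,$$
with a constant unit vector $\mathbf n$. We set $Y\triangleq\nabla^\perp\rho$ and $\zeta\triangleq Y(0,0)\neq0$.

The gradient $\nabla v$ is bounded in $BMO$, hence locally exponentially integrable. Mollifying $v$ and using Jensen's inequality gives the following standard facts for small $T$. The flow and its inverse belong to $W^{1,4}_{loc}$, and $\nabla\Psi_t$ solves the linearized equation along almost every trajectory. In particular, $D_tY=Y\cdot\nabla v$ along almost every trajectory. Also, the push-forward of a bounded divergence-free field is divergence-free, as one sees with test functions $\varphi\circ\Psi_t$.

\subsection{The strain at the corner}
For $j\in\RR$, let $B_j\triangleq B(0,e^{-j})$ and $G(t,j)\triangleq\fint_{B_j}\nabla v(t)$. Define $S(t,j)\in\mathbb C$ by
$$G(t,j)z=S(t,j)\bar z+\tfrac i2\Big(\fint_{B_j}\omega\Big)z .$$
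The Biot--Savart kernel is $i/(2\pi\bar z)$, and the average over $B_j$ of $z\mapsto\mathrm{p.v.}(\bar z-\bar w)^{-2}$ is $\bar w^{-2}\mathbf 1_{w\notin B_j}$. Hence, for $j'<j$ and with $dw$ the area measure,
\begin{equation}\label{Sj}
S(t,j)-S(t,j')=\frac1{2\pi i}\int_{B_{j'}\setminus B_j}\frac{\omega(t,w)}{\bar w^2}\,dw .
\end{equation}
Thus $S$ is Lipschitz in $j$, and $|S(t,j)|\leqslant C(1+j)$ for $j\geqslant0$. Let $\eta_j(t,x)$ be the norm of the linear map $z\mapsto\nabla v(t,x)z-S(t,j)\bar z$. The $BMO$ bound and the inequalities of John--Nirenberg and Morrey give, for $p\geqslant1$ and $k\geqslant0$,
\begin{gather}
\Big(\fint_{B_{j-k}}\eta_j^p\Big)^{1/p}\leqslant C(p+k),\label{JN}\\
|v(z+d)-v(z)-S(t,j)\bar d\,|\leqslant C|d|\Big(1+\big|\ln(e^j|d|)\big|+\ln(1+e^j|z|)\Big).\label{key}
\end{gather}
For $z=0$, \eqref{key} is the velocity expansion used in \cite{KS,EJ}. It implies that $\Psi_t(B_j)\subset B_{j-k}$ with $k=C(1+\int_0^t|S(t',j)|dt')$. Using \eqref{JN} with $p=1+k$, we deduce
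\begin{equation}\label{eta}
\fint_{B_j}\eta_j(t,\Psi_tx)\,dx\leqslant C\Big(1+\int_0^t|S(t',j)|\,dt'\Big).
\end{equation}
Finally, let $\Gamma_t\triangleq\Psi_t(\Gamma)$. We have $\omega(t)\circ\Psi_t=\omega_0+O(t)$ and $\Psi_t^{-1}(B_j)\subset B_{(1-Ct)j}$ for $j\geqslant1$. So, for small $T$ and $j\geqslant0$,
\begin{equation}\label{patch}
\fint_{B_j}|\omega(t)-c_0-\mathbf 1_{\Gamma_t}|\leqslant C(t+e^{-sj/2}).
\end{equation}
We denote by $U_j(t)\in SL_2(\RR)$ the fundamental solution of $\dot z=S(t,j)\bar z$, with $U_j(0)=\mathrm{Id}$.

\subsection{The limit dynamics}
The system \eqref{model} below is the corner model of \cite{EJ}, which was justified for the Euler equations in \cite{EJo}.

\begin{proposition}\label{prop-model}
For each $\tau>0$, as $L\to\infty$,
$$U_L(\tau/L)\to A(\tau),\qquad \tfrac\tau L\,S(\tau/L,L)\to\sigma(\tau),\qquad e^L\Psi_{\tau/L}^{\pm1}(e^{-L}z)\to A(\tau)^{\pm1}z,$$
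the last limit being locally uniform in $z$. Writing $A\xi_k=\ell_ke^{i\phi_k}$, we have
\begin{equation}\label{model}
\tau A'z=\sigma\,\overline{Az},\qquad\sigma'=\tfrac1{4\pi}\big(e^{2i\phi_1}-e^{2i\phi_2}\big),\qquad A(0)=\mathrm{Id},\quad\sigma(0)=0 .
\end{equation}
Moreover, $\sup_\tau|A(\tau)\zeta|<\infty$.
\end{proposition}

\begin{proof}
The matrices $A_L(\tau)=U_L(\tau/L)$ are bounded and Lipschitz on bounded intervals, uniformly in $L\geqslant1$. By \eqref{key},
$$e^L\Psi^{\pm1}_{\tau/L}(e^{-L}z)-A_L(\tau)^{\pm1}z\to0$$
locally uniformly. Let $\mathcal M(A)$ be the right side of the equation for $\sigma'$; it is a smooth function of $A$. For $r\in(0,1]$, \eqref{Sj} and \eqref{patch} give
$$S(\tau/L,rL+1)-S(\tau/L,rL)=\mathcal M(A_{rL}(r\tau))+o(1).$$
Integrating in $r$, we obtain $L^{-1}S(\tau/L,L)=\int_0^1\mathcal M(A_{rL}(r\tau))\,dr+o(1)$. Put $D(\tau)=\limsup_{L,L'\to\infty}|A_L(\tau)-A_{L'}(\tau)|$. By Fatou's lemma, on bounded intervals,
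$$D(\tau)\leqslant C\int_0^\tau\sup_{[0,\tau']}D\;d\tau' .$$
So $D=0$, and the limit solves \eqref{model}.

The functions $e^L(\rho(\tau/L,e^{-L}z)-\rho_0(0))$ have Lipschitz constants at most $\|\nabla\rho\|_{L^\infty}$. They converge to $\nabla\rho_0(0)\cdot A(\tau)^{-1}z$, whose perpendicular gradient is $A(\tau)\zeta$.
\end{proof}

The closing of acute angles in this model is proved in \cite{EJo}. We need the following information on the stretching rate.

\begin{lemma}\label{lem-ode}
If $\theta\neq\pi/2$, then $\sigma(\tau)$ has a limit of modulus $\lambda>1$ as $\tau\to\infty$. Moreover, $\sigma e^{-2i\phi_k}\to\lambda$ and $\tau\ell_k'/\ell_k\to\lambda$ for $k=1,2$. If $\theta=\pi/2$, then $\ell_1=e^{\tau/2\pi}$.
\end{lemma}

\begin{proof}
Put $\vartheta=\phi_2-\phi_1\in(0,\pi)$, $\psi=\phi_1+\phi_2$ and $\sigma=e^{i\psi}(P+iQ)$. We have $\tau(\ln\ell_k+i\phi_k)'=\sigma e^{-2i\phi_k}$, and so
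$$\tau\vartheta'=-2P\sin\vartheta,\quad\tau\psi'=2Q\cos\vartheta,\quad P'=\psi'Q,\quad Q'=-\psi'P-\tfrac1{2\pi}\sin\vartheta .$$
It follows that $(Q/\sin\vartheta)'=-1/2\pi$. Therefore
$$Q=-\frac{\tau\sin\vartheta}{2\pi},\qquad P'=\frac{2Q^2}\tau\cos\vartheta,\qquad(P^2+Q^2)'=\frac{2Q^2}\tau .$$
If $\theta=\pi/2$, the equations for $P$ and $\vartheta$ and Gronwall's lemma give $P\equiv0$ and $\vartheta\equiv\pi/2$. The formula for $\ell_1$ follows.

Let $\theta<\pi/2$. Then $P$ is positive and increasing, and $\vartheta$ decreases. Hence $P^2+Q^2\leqslant P/\cos\theta$, and $P$ has a finite limit $\lambda>0$. Then $Q^2$ has a limit, which is zero because $Q^2/\tau$ is integrable. Thus
$$\lambda^2=\int_0^\infty\frac{2Q^2}\tau\,d\tau>\int_0^\infty\frac{2Q^2}\tau\cos\vartheta\,d\tau=\lambda .$$
Since $\tau(\ln\tan\frac\vartheta2)'\to-2\lambda$, the function $|\sigma'|=\sin\vartheta/2\pi$ is integrable. Also $\sigma e^{-2i\phi_k}=(P+iQ)e^{\pm i\vartheta}\to\lambda$. The case $\theta>\pi/2$ follows from the symmetry $(\vartheta,P)\mapsto(\pi-\vartheta,-P)$.
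\end{proof}

Since $A(\tau)\zeta$ is bounded, we conclude that
\begin{equation}\label{transv}
\xi_1\wedge\zeta\neq0\quad\text{in all cases},\qquad\xi_2\wedge\zeta\neq0\quad\text{if }\theta\neq\pi/2 .
\end{equation}

\subsection{Proof of Theorem \ref{th-non}}
The main step is the following proposition, proved in the next two subsections.

\begin{proposition}\label{prop-hyp}
After a rotation of the axes, there are $\EE,\tau_0,C>0$ with the following property. For every large $L$ there is $t_L\leqslant L^{-\EE}$ such that $R(t)\triangleq\re S(t,L)$ satisfies
$$tR(t)\geqslant1\ \text{ and }\ |S(t,L)|\leqslant CR(t)\ \text{ on }[\tau_0/L,t_L],\qquad\int_{\tau_0/L}^{t_L}R\,dt=(1+\EE)\ln L .$$
\end{proposition}

We show how it leads to a contradiction. For $z\in B_0$, let $Y_z(t)$, $\eta_z(t)$ and $V_z(t)$ be the values of $Y$, $\eta_L$ and $\nabla v$ at $(t,\Psi_t(e^{-L}z))$. Put $H(t)=\int_{\tau_0/L}^tR\geqslant\ln(tL/\tau_0)$. By \eqref{eta}, the set
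$$E_L\triangleq\Big\{z\in B_0:\ \int_0^{t_L}\eta_z\,dt\leqslant L^{-\EE/2}\Big\}$$
satisfies $|B_0\setminus E_L|\to0$. For fixed $\tau$, we have $Y_z(\tau/L)\to A(\tau)\zeta$ uniformly on $E_L$.

\smallskip
\noindent\ding{202} \textit{A bounded solution must decay.} Fix $\gamma\in(3/4,1)$ with $\gamma(1+\EE)>1$. On $[\tau_0/L,t_L]$, let $w=\exp(2\gamma\min(H,H(t_L)-H))$, which equals $1$ at both ends. Since $\dot Y_z=V_zY_z$,
$$\frac d{dt}\big(w\re Y_z^2\big)\geqslant2w\big((1-\gamma)R-\eta_z\big)|Y_z|^2,\qquad\Big|\frac d{dt}\big(w|Y_z|^2\big)\Big|\leqslant Cw(R+\eta_z)|Y_z|^2 .$$
Let $z\in E_L$, $J=\int wR|Y_z|^2dt$ and $\Xi=\sup w|Y_z|^2$. As $Y$ is bounded, the first inequality gives $J\leqslant C+CL^{-\EE/2}\Xi$. The second gives $\Xi\leqslant C+CJ+CL^{-\EE/2}\Xi$. So $\Xi\leqslant C$ for large $L$. Define $t_m$ by $H(t_m)=H(t_L)/2$. Then
\begin{equation}\label{decay}
|Y_z(t)|^2\leqslant Ce^{-2\gamma H(t)}\quad\text{on }[\tau_0/L,t_m],\qquad|Y_z(t_m)|^2=o(1/L).
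\end{equation}
At $t=\tau/L\geqslant\tau_0/L$ we have $(1+H)e^{-2\gamma H}\leqslant C\tau^{-3/2}$ and $\ln|U_L|\leqslant C(1+H)$. Letting $L\to\infty$, we obtain
\begin{equation}\label{dom}
|A(\tau)\zeta|^2\big(1+\ln|A(\tau)|\big)\leqslant C(1+\tau)^{-3/2}.
\end{equation}

\smallskip
\noindent\ding{203} \textit{A Wronskian identity.} Let $z,z'\in E_L$. Since $\nabla v$ is traceless,
$$\frac d{dt}(Y_z\wedge Y_{z'})=\big((V_z-V_{z'})Y_z\big)\wedge Y_{z'} .$$
The quantity $Y_z\wedge Y_{z'}$ is $O(e^{-sL})$ at $t=0$ and $o(1/L)$ at $t=t_m$. Therefore, uniformly on $E_L\times E_L$,
\begin{equation}\label{wr}
\int_0^{Lt_m}\Big[\big((V_z-V_{z'})Y_z\big)\wedge Y_{z'}\Big](\tau/L)\,d\tau\to0 .
\end{equation}
By \eqref{eta} and \eqref{decay}, the norm of the integrand in $L^1(E_L\times E_L)$ is at most $C(1+\tau)^{-3/2}$.

To find its limit, fix $\tau$ and define the field $u_\tau$ by
$$\partial u_\tau=\tfrac i2\mathbf 1_{A(\tau)\Gamma},\qquad\bar\partial u_\tau(x)=\tfrac1{4\pi}\Big(e^{2i\phi_2}\,\overline{\Log(-xe^{-i\phi_2})}-e^{2i\phi_1}\,\overline{\Log(-xe^{-i\phi_1})}\Big).$$
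These formulas are compatible. Indeed, the second function is antiholomorphic off the edges, and the derivative along each edge has no jump. The jump of $\nabla u_\tau$ on entering the sector through its first edge is $\mathcal S(e^{i\phi_1})$, where
\begin{equation}\label{shear}
\mathcal S(\xi)z\triangleq-(\xi\wedge z)\,\xi\qquad(|\xi|=1).
\end{equation}
By \eqref{patch} and Proposition \ref{prop-model}, $\omega(\tau/L,e^{-L}\cdot)\to c_0+\mathbf 1_{A(\tau)\Gamma}$ in $L^2_{loc}$. Harmonic functions in $BMO$ are constant. So interior elliptic estimates show that $\nabla v(\tau/L,e^{-L}\cdot)\to\nabla u_\tau$ in $L^2_{loc}$, modulo constants. The rescaled flows preserve area and converge locally uniformly. Hence the integrand in \eqref{wr}, extended by zero, converges in $L^1(B_0\times B_0)$ to $\Theta_\tau(z)-\Theta_\tau(z')$, where
$$\Theta_\tau(z)\triangleq\big(\nabla u_\tau(A(\tau)z)\,A(\tau)\zeta\big)\wedge A(\tau)\zeta .$$

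\smallskip
\noindent\ding{204} \textit{Conclusion.} By \eqref{dom}, $|\Theta_\tau(z)|\leqslant C(1+|\ln|z||)(1+\tau)^{-3/2}$. Dominated convergence in \eqref{wr} shows that $\Theta=\int_0^\infty\Theta_\tau\,d\tau$ is almost everywhere constant in $B_0$. On the other hand, $\Theta$ has one-sided limits at $\xi_1/2$. By \eqref{shear} and $\det A=1$, they differ by
$$-\int_0^\infty\big(e^{i\phi_1}\wedge A\zeta\big)^2d\tau=-(\xi_1\wedge\zeta)^2\int_0^\infty\frac{d\tau}{\ell_1(\tau)^2}.$$
This is nonzero by \eqref{transv}, which is the desired contradiction.\qed

\subsection{Proof of Proposition \ref{prop-hyp} for oblique corners}
Let $\theta\neq\pi/2$, and rotate the axes so that $\sigma(\tau)\to\lambda$. Choose $N$ large and then $\delta\in(0,1)$ small, so that $\lambda_-=\lambda-\delta$ and $\lambda_+=(1+\delta)(\lambda+\delta)$ satisfy
$$\lambda_-(1-1/N)>1,\qquad N(\lambda_+-\lambda_-)<1 .$$
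We shall find a large $\tau_0$ and then a small $t_*$ such that
\begin{equation}\label{claim}
|tS(t,j)-\lambda|\leqslant\delta\qquad\text{whenever}\quad0<t\leqslant t_*,\quad\tau_0/t\leqslant j\leqslant t^{-N}.
\end{equation}
For $j=L$ this applies on $[\tau_0/L,L^{-1/N}]$, and Proposition \ref{prop-hyp} follows at once. The idea is that the bound on $Y$ forces the flow at small scales to be nearly a shear, and the strains of shears telescope. Below, $C$ is independent of $\tau_0$, while $C_0$ may depend on it.

In the first two steps we fix $j$ and $t_1\in[\tau_0/j,t_*]$. We assume that $|tS(t,j)-\lambda|\leqslant\delta$ on $[\tau_0/j,t_1]$, and we work on $[0,t_1]$.

\smallskip
\noindent\ding{202} \textit{The derivative in the stretched direction.} Let $\ee=\ee_j(t)$ solve $\dot\ee=G(t,j)\ee$ with $\ee(0)=\xi_1$. Set
$$u=\ee\cdot\nabla v-\dot\ee,\qquad r=\ee\cdot\nabla\rho-\xi_1\cdot\nabla\rho_0(0).$$
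Then $u$ is divergence-free, has mean zero on $B_j$, and $D_tr=-u\cdot\nabla\rho$. By \eqref{transv} we can define
$$\chi=\frac{|\xi_1\wedge\xi_2|}{|\zeta\wedge\xi_2|}\,\mathbf 1_{\RR_+\zeta+\RR_+\xi_2}.$$
Both $\Div(\mathbf 1_\Gamma\xi_1)$ and $\Div(\chi\zeta)$ are equal to $|\xi_1\wedge\xi_2|$ times the length measure on $\RR_+\xi_2$. Define $F$ along trajectories by
$$D_tF-F\cdot\nabla v=r\,\mathbf n-\omega u,\qquad F(0)=(\omega_0-c_0-\mathbf 1_\Gamma)\xi_1-\chi\,(Y(0)-\zeta).$$
The field $Z=\omega\ee-(\chi\circ\Psi_t^{-1})Y-F$ is divergence-free at $t=0$, and
$$D_tZ-Z\cdot\nabla v=(\mathbf n\cdot\nabla\rho)\,\ee-r\,\mathbf n .$$
The right side is bounded and divergence-free. By Duhamel's formula, $\Div Z=0$ at all times. In other words,
$$\curl u=\Div(\omega\ee)=\Div\big((\chi\circ\Psi_t^{-1})Y+F\big).$$

Let $\|\cdot\|_t$ and $E(t',t)$ be as in Lemma \ref{lem-prop}, and put $f=|F|+|r|$. Since $Y$ is bounded, Lemma \ref{lem-CZ} gives $\|u\|_t\leqslant C(1+\|f\|_t)$. Also $D_tf\leqslant(|\nabla v|+1)f+C|u|$. The assumptions on the data give $\|f(0)\|_0\leqslant Ce^{-s\delta j/6}\leqslant C/j$. Our hypothesis on $S$ and the bound $|S|\leqslant Cj$ give
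$$E(t',t)\leqslant C_0\Big(\frac{1+tj}{1+t'j}\Big)^{\lambda_+},\qquad\int_0^tE(t',t)\,dt'\leqslant C_0\frac{(1+tj)^{\lambda_+}}j,$$
where we used $\lambda_+>1$. Apply Lemma \ref{lem-prop}, and then Gronwall's lemma to $\|f\|_t/E(0,t)$. We obtain
\begin{equation}\label{ubound}
\|u(t)\|_t\leqslant C+C_0(1+tj)^{\lambda_+}/j .
\end{equation}

\smallskip
\noindent\ding{203} \textit{Two consecutive scales.} Write $G_j=G(t,j)$. The vector $(G_{j+1}-G_j)\ee_j$ is the mean of $u$ on $B_{j+1}$, so it also obeys \eqref{ubound}. Next,
$$\tfrac d{dt}(\ee_{j+1}-\ee_j)=G_{j+1}(\ee_{j+1}-\ee_j)+(G_{j+1}-G_j)\ee_j,\qquad|G_{j+1}|\leqslant|S(t,j)|+C .$$
Hence $|\ee_{j+1}-\ee_j|\leqslant C_0(1+tj)^{\lambda_+}/j$.

We also need a lower bound for $\ee_j$. By Lemma \ref{lem-ode}, $\cos2\phi_1(\tau_0)>1/2$ for large $\tau_0$. If $t_*$ is small, then $j$ is large and $\ee_j(\tau_0/j)$ is close to $A(\tau_0)\xi_1$. So $\re\ee_j^2\geqslant\frac12\ell_1(\tau_0)^2$ at time $\tau_0/j$. Afterwards $\frac d{dt}\re\ee_j^2\geqslant(2\lambda_-/t-C)|\ee_j|^2$. For small $t_*$ this gives
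$$|\ee_j(t)|\geqslant\tfrac12\ell_1(\tau_0)(tj/\tau_0)^{\lambda_-}\qquad\text{on }[\tau_0/j,t_1].$$
With $\hat\ee_j=\ee_j/|\ee_j|$, we have proved on this interval that
\begin{equation}\label{step}
|(G_{j+1}-G_j)\hat\ee_j|+|\hat\ee_{j+1}-\hat\ee_j|\leqslant\epsilon_j\triangleq\frac C{\ell_1(\tau_0)}\Big(\frac{\tau_0}{tj}\Big)^{\lambda_-}+C_0\,j^{\lambda_+-\lambda_--1}.
\end{equation}

\smallskip
\noindent\ding{204} \textit{Summation.} We prove \eqref{claim} by induction on $\lfloor j\rfloor$. Given $(t,j)$ as in \eqref{claim}, choose $j_0\in[\tau_0/t,\tau_0/t+1)$ such that $j-j_0$ is an integer. By the induction hypothesis, \eqref{step} holds at time $t$ for the indices $k=j_0,j_0+1,\dots,j-1$, if there are any. Put $\omega_k=\fint_{B_k}\omega$. The matrix $\mathcal S(\hat\ee_k)$ of \eqref{shear} is traceless, has curl $1$ and annihilates $\hat\ee_k$. A traceless symmetric matrix is controlled by its value on a unit vector, so
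$$G_{k+1}-G_k=(\omega_{k+1}-\omega_k)\,\mathcal S(\hat\ee_k)+O(\epsilon_k).$$
The $\omega_k$ are bounded. Summation by parts and \eqref{step} therefore give
$$t\,|S(t,j)-S(t,j_0)|\leqslant Ct+Ct\sum_k\epsilon_k\leqslant\frac{C\tau_0}{\ell_1(\tau_0)}+C_0\,t^{1-N(\lambda_+-\lambda_-)}.$$
Since $\lambda>1$, we have $\tau_0/\ell_1(\tau_0)\to0$ as $\tau_0\to\infty$. Fix $\tau_0$ so that the first term and $|\sigma(\tau_0)-\lambda|$ are both at most $\delta/4$. By Proposition \ref{prop-model}, $tS(t,j_0)\to\sigma(\tau_0)$ as $t\to0$. So we can fix $t_*$, independently of $j$, such that the second term and $|tS(t,j_0)-\sigma(\tau_0)|$ are at most $\delta/4$. This proves \eqref{claim}.\qed

\subsection{Proof of Proposition \ref{prop-hyp} for right angles}
Let $\xi_1=1$ and $\xi_2=i$. The quadrant is an unstable equilibrium of the model, and we can follow it only until the stretching is almost $L^{1/2}$. A cone argument will provide the rest. We set
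$$c=\frac1{2\pi},\qquad\EE=\frac1{200},\qquad\tau_*=(1-\EE)\pi\ln L,$$
and consider only $0\leqslant j\leqslant L$ and $0\leqslant t\leqslant3\tau_*/L$. During this time, distances larger than $e^{-2L}$ change at most by a factor $L^C$. Let $z(t)$ and $z(t)+d(t)$ be two trajectories such that $e^j|z|\lesssim1$ and $L^{-C}\lesssim e^j|d|\lesssim1$ at one instant. By \eqref{key}, at all times
\begin{equation}\label{lin}
\dot d=S(t,j)\bar d+O(|d|\ln L).
\end{equation}

\smallskip
\noindent\ding{202} \textit{The linear stage.} Let $\mathfrak b(t,j)=|S(t,j)-cj|+\ln L$. Consider a point $e^{-j+i\phi}$ of the symmetric difference of $\Gamma_t$ and $\Gamma$. Its trajectory has met $\partial\Gamma$, where $\sin2\phi=0$. Along it, $\dot\phi=-cj\sin2\phi+O(\mathfrak b)$ by \eqref{lin}. Hence
$$|\sin2\phi|\leqslant C\int_0^te^{2cj(t-t')}\mathfrak b(t',j)\,dt' .$$
The set $\Gamma$ itself contributes exactly $cj$ to \eqref{Sj} with $j'=0$. So \eqref{Sj} and \eqref{patch} give
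$$\mathfrak b(t,j)\leqslant C\ln L+C\int_0^j\!\!\int_0^te^{2cj'(t-t')}\mathfrak b(t',j')\,dt'dj' .$$
Thus $\beta=e^{-2ctj}\mathfrak b$ satisfies $\beta\leqslant C\ln L+C\int_0^j\int_0^t\beta$. By iteration, $\beta\leqslant Ce^{2\sqrt{Ctj}}\ln L=L^{o(1)}$. Since $e^{2c\tau_*}=L^{1-\EE}$, we get
\begin{equation}\label{stage1}
S(t,j)=cj+o(L)\qquad\text{uniformly for }tj\leqslant\tau_* .
\end{equation}

\smallskip
\noindent\ding{203} \textit{A block of scales.} Fix $\gamma_0<\pi/2$ and $n\geqslant1$. Let $j\in[L/3,L]$, and assume that $S(t',j)\neq0$ and $|\arg S(t',j)|\leqslant\gamma\leqslant\gamma_0$ for $t'\leqslant t$. We claim that, for $L$ large in terms of $n$ and $\gamma_0$,
\begin{equation}\label{block}
S(t,j+n)-S(t,j)=\frac{cn}2\big(e^{2i\phi}+\varpi\big)+O(1),\qquad|2\phi|\leqslant\gamma,\quad|\varpi|\leqslant1,
\end{equation}
where the constant in $O(1)$ is absolute.

Let $\ee=U_j\xi_1=|\ee|e^{i\phi}$. We have $\dot\phi=|S|\sin(\arg S-2\phi)$, so that $|2\phi|\leqslant\gamma$. For the same reason the linear flow preserves the cone $|\arg z|\leqslant\pi/4$. Thus $U_j(t'')U_j(t')^{-1}$ has nonnegative entries in the basis $1\pm i$, for $t'\leqslant t''\leqslant t$. In this basis the coordinates of $\ee(t')$ are positive and comparable. So this matrix has norm at most $C|\ee(t'')|/|\ee(t')|$. Its inverse has the same norm, because the determinant is $1$. As $t\ln L=o(1)$, Duhamel's formula and Gronwall's lemma give for solutions of \eqref{lin}
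\begin{equation}\label{domin}
|d(t)-U_j(t)d(0)|\leqslant o(1)|\ee(t)||d(0)|,\qquad|d(0)-U_j(t)^{-1}d(t)|\leqslant o(1)|\ee(t)||d(t)| .
\end{equation}

It suffices to prove \eqref{block} along any sequence of such triples $(L,t,j)$, with $L\to\infty$, for which $\mathbf 1_{\Gamma_t}(e^{-j+i\phi(t)}z)$ has a weak-$*$ limit $f(z)\in[0,1]$. If $d$ is the trajectory with $d(t)=e^{-j+i\phi}z$, the second bound in \eqref{domin} gives $\im d(0)=e^{-j}|\ee(t)|(\im z+o(1))$. So $f=0$ in the lower half-plane.

Next, for $\alpha\in\RR$, consider the area-preserving map $x\mapsto\Psi_t\big(\Psi_t^{-1}x+\alpha e^{-j}/|\ee(t)|\big)$. By the first bound in \eqref{domin}, it converges in the variable $z$ to $z\mapsto z+\alpha$, locally uniformly. For $\alpha>0$ it maps $\Gamma_t$ into itself. So $f$ is nondecreasing in $z_1=\re z$.

On each horizontal line, $f$ is therefore an average of functions $\mathbf 1_{z_1>\alpha}$ with $\alpha\in[-\infty,\infty]$. For $z_2>0$,
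$$\frac1i\int_\alpha^\infty\frac{dz_1}{(z_1-iz_2)^2}=\frac1{z_2+i\alpha}=\frac1{2z_2}\Big(1+\frac{z_2-i\alpha}{z_2+i\alpha}\Big).$$
Hence the integral of $f/(i\bar z^2)$ over the strip $e^{-n}<z_2<1$ equals $\frac n2(1+\varpi')$ with $|\varpi'|\leqslant1$. The integral of $|z|^{-2}$ over the symmetric difference of this strip and the upper half of the annulus $e^{-n}<|z|<1$ is bounded by an absolute constant. With \eqref{Sj} and \eqref{patch}, this proves \eqref{block}.

\smallskip
\noindent\ding{204} \textit{The cone argument.} We have
$$\int_0^2\frac{1-y^3/24}{1+y}\,dy=\frac{25}{24}\ln3-\frac19>1.03 .$$
Fix $\bar y<2$ such that the integral over $[0,\bar y]$ still exceeds $1.03$, and fix $\gamma_0<\pi/2$ with $\sin\gamma_0>\bar y/2$. Put $t_1=(1+\bar y)\tau_*/L$ and $y(t,j)=tj/\tau_*-1$. For $0\leqslant y\leqslant\bar y$, let $\gamma(y)$ be the maximum of $|\arg S|$ on the set
$$\mathcal R_y=\{(t,j):\ 0\leqslant t\leqslant t_1,\ L/3\leqslant j\leqslant L,\ y(t,j)\leqslant y\}.$$
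By \eqref{stage1}, $S\neq0$ on $\mathcal R_0$ and $\gamma(0)=o(1)$. We write $\iota$ for errors of size $O(1/n)+o(1)$.

Assume that $S\neq0$ on $\mathcal R_{y_1}$ and that $\gamma(y_1)\leqslant\gamma_0$. Let $(t,j)\in\mathcal R_{y_1}$ with $y=y(t,j)>0$. Use \eqref{stage1} at the scale $\tau_*/t\geqslant L/3$, and sum \eqref{block} from there up to $j$. We get
\begin{equation}\label{hatS}
\hat S\triangleq\frac{tS(t,j)}{c\tau_*}=1+\frac12\int_0^y\big(e^{2i\phi(y')}+\varpi(y')\big)dy'+\iota,
\end{equation}
with step functions satisfying $|2\phi(y')|\leqslant\gamma(y')$ and $|\varpi|\leqslant1$.

Let $y\leqslant y_1$, and take a point of $\mathcal R_y$ where $\gamma=\gamma(y)$ is attained, say with $\arg S=\gamma$. If it lies in $\mathcal R_0$, then $\gamma=o(1)$. Otherwise \eqref{hatS} gives
$$0=\im(e^{-i\gamma}\hat S)\leqslant-\sin\gamma+y/2+\iota,$$
because $\sin(2\phi-\gamma)\leqslant0$. Hence $\sin\gamma(y)\leqslant y/2+\iota$. Inserting this in \eqref{hatS} and using $1-\cos\gamma\leqslant\sin^2\gamma$, we find
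\begin{equation}\label{reS}
\re\hat S\geqslant1-y^3/24-\iota,\qquad y=y(t,j).
\end{equation}
For $n$ large and then $L$ large, these bounds give $\gamma(y_1)<\gamma_0$ and $\re\hat S\geqslant1/2$. By continuity, they hold up to $y_1=\bar y$.

Now take $j=L$ and $\tau_0=7$. By \eqref{stage1} and \eqref{reS}, we have $tR\geqslant1$ and $|S|\leqslant CR$ on $[\tau_0/L,t_1]$. Moreover,
$$\int_{\tau_0/L}^{t_1}R\,dt\geqslant c\tau_*\Big(1+\int_0^{\bar y}\frac{1-y^3/24}{1+y}\,dy-\iota\Big)\geqslant\frac{1-\EE}2\,(2.03-\iota)\ln L .$$
This exceeds $(1+\EE)\ln L$ once $\iota\leqslant0.005$. So a suitable $t_L\leqslant t_1$ exists.\qed

\section{Uniqueness and inviscid limit}\label{sec-limit}

Since $a$ may be large, we use Yudovich's energy method \cite{Yudovich} with a weight. Let $w=(1+|x|^2)^{-\gamma/2}$, where $2-4/b<\gamma<2$.

\begin{proposition}\label{prop-stab}
Let $(v,\rho)$ and $(v',\rho')$ be solutions in $\YY_T$ with the same data and with parameters $(\mu,\kappa)$ and $(\mu',\kappa')$ in $[0,1]^2$. Then
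$$\mathcal E(t)\triangleq\int\big(|v-v'|^2+|\rho-\rho'|^2\big)w\,dx\leqslant C\big(|\mu-\mu'|+|\kappa-\kappa'|\big)^{\exp(-Ct)},$$
where $C$ depends only on $a,\gamma,T$ and the norms of the two solutions.
\end{proposition}

\begin{proof}
We have $L^b\subset L^2(w)$ and $|\nabla w|+|\Delta w|\lesssim w\leqslant1$. Since $w$ is an $A_2$ weight, the Riesz transforms $\mathcal R_k$ and the Leray projector $\mathbb P$ are bounded on $L^2(w)$. The differences $U=v-v'$ and $\varrho=\rho-\rho'$ solve
\begin{align*}
(D_t-\mu\Delta)U+\nabla\Pi&=-U\cdot\nabla v'+\mathbb P(\varrho\,\vec e_2)+(\mu-\mu')\Delta v',\\
(D_t-\kappa\Delta)\varrho&=-U\cdot\nabla\rho'+(\kappa-\kappa')\Delta\rho',
\end{align*}
where $\Pi=\mathcal R_k\mathcal R_l(v^kU^l+U^kv'^l)$. In particular $\|\Pi\|_{L^2(w)}\lesssim\|U\|_{L^2(w)}$. Test these equations with $wU$ and $w\varrho$. For every $p\geqslant b$ we have $\int|\nabla v'||U|^2w\leqslant Cp\,\mathcal E^{1-1/p}$. The other terms are bounded by $C(\mathcal E+|\mu-\mu'|+|\kappa-\kappa'|)$. Optimizing in $p$ and applying Osgood's lemma gives the result.
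\end{proof}

Under the assumptions of Theorem \ref{th1}, the viscous solutions and their flows therefore converge to the inviscid ones. By the uniform $C^{1+s}$ bound, the regular arcs of the boundary converge in $C^{1+s'}$ for every $s'<s$. If instead $\nabla\rho_0\neq0$ at a corner, then no sequence of solutions with $(\mu_n,\kappa_n)\to0$ is bounded in any $\YY_T$, since a limit point would contradict Theorem \ref{th-non}.

\begin{remark}\label{rem-nondeg}
A similar compactness argument shows that Theorem \ref{th1} fails if \eqref{nondeg} is replaced by qualitative smoothness outside $\Sigma_0$. Take a convex polygon with infinitely many corners $x_n\to x_\infty$, and $\rho_0\in C_c^\infty$ equal to $|x-x_\infty|^2$ near it. For $r=(r_n)\in\prod_n[0,\bar r_n]$, with $\bar r_n$ small, let $\Omega^r$ be obtained by rounding each corner $x_n$ at the scale $r_n$, with a fixed profile for each $n$.

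Let $\mathcal K_n$ be the set of those $r$ for which $(\mathrm B_{0,0})$ has a solution of norm at most $n$ in $\YY_{1/n}$. This set is compact, and $r_n>0$ on it by Theorem \ref{th-non}. Choose $r_n^*\in(0,\bar r_n]$ smaller than the minimum of $r_n$ on $\mathcal K_n$. Then $\partial\Omega^{r^*}$ is smooth outside $x_\infty$ and $\nabla\rho_0(x_\infty)=0$, but there is no inviscid solution in any $\YY_T$.
\end{remark}

\appendix
\section{Two weighted lemmas}

We use the notation of Section \ref{sec-inv}. Let $m_j$ be the probability measure whose density $w_j$ is proportional to $(1+e^{2j}|x|^2)^{-3/2}$. Then
\begin{equation}\label{equiv}
\|f\|_{L^p(m_j)}^p\approx\sum_{k\geqslant0}e^{-k}\fint_{B_{j-k}}|f|^p .
\end{equation}

\begin{lemma}\label{lem-CZ}
Let $2\leqslant p<\infty$, and let $u\in BMO$ satisfy $\Div u=0$, $\curl u=\Div F$ and $\fint_{B_j}u=0$. Then $\|u\|_{L^p(m_j)}\leqslant C_p\|F\|_{L^p(m_j)}$, with $C_p$ independent of $j$ and locally bounded in $p$.
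\end{lemma}

\begin{proof}
Let $a_k$ be the $L^p$ average of $|F|$ on $B_{j-k}$, and let $o_k$ be the $L^p$ mean oscillation of $u$ on this ball. Let $n>k+1$. In $B_{j-n}$, the field $u$ is the sum of $\nabla^\perp\Delta^{-1}\Div(F\mathbf 1_{B_{j-n}})$ and a harmonic field. Use the Calder\'on--Zygmund inequality for the part of $F$ in $B_{j-k-1}$, the gradient bound of the kernel for the rest, and the interior gradient estimate for the harmonic field. This gives
$$o_k\lesssim\sum_{l=k}^ne^{k-l}a_l+e^{k-n}o_n .$$
The last term tends to zero as $n\to\infty$. The $L^p$ average of $|u|$ on $B_{j-k}$ is at most $C\sum_{l\leqslant k}o_l$. Since $0<1/p<1$, both sums define bounded operators for the norm $\|(e^{-k/p}a_k)\|_{\ell^p}$. We conclude by \eqref{equiv}.
\end{proof}

The last lemma uses a Lebesgue exponent that depends on time, in the manner of Gross \cite{Gross}.

\begin{lemma}\label{lem-prop}
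There is $C_*$, independent of $j$, with the following property. Let $\delta\in(0,1)$, and for $0\leqslant t'\leqslant t\leqslant\min(T,\delta/(6C_*))$ set
$$\frac1{p(t)}=\frac\delta6+C_*t,\qquad\|\cdot\|_t=\|\cdot\|_{L^{p(t)}(m_j)},\qquad E(t',t)=\exp\Big((1+\delta)\int_{t'}^t|S(\tau,j)|\,d\tau\Big).$$
If $f,g\geqslant0$ and $D_tf\leqslant(|\nabla v|+1)f+g$ along almost every trajectory, then
$$\|f(t)\|_t\leqslant2E(0,t)\|f(0)\|_0+2\int_0^tE(t',t)\|g(t')\|_{t'}\,dt' .$$
\end{lemma}

\begin{proof}
By Duhamel's formula and Minkowski's inequality, it suffices to treat $g=0$ with an arbitrary initial time. By monotone convergence, we may assume that $f$ is initially bounded with compact support, and that $D_tf=\mathcal Vf$ with $\mathcal V$ bounded and $0\leqslant\mathcal V\leqslant|\nabla v|+1$.

Let $S=S(t,j)$. By \eqref{key}, $|v\cdot\nabla\ln w_j|\leqslant3|S|+C\ln(2+e^j|x|)$. Put $\eta=1+\eta_j+C\ln(2+e^j|x|)$. By \eqref{JN} and \eqref{equiv}, $\|\eta\|_{L^q(m_j)}\lesssim q$ for all $q\geqslant1$. So $\int e^{\eta/C_*}dm_j\leqslant e$ for a suitable $C_*$.

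Let $\varphi=f^p/\|f\|_t^p$, which is a probability density with respect to $m_j$. Differentiating in Lagrangian coordinates, we find
$$\frac d{dt}\ln\|f\|_t\leqslant\Big(1+\frac3p\Big)|S|+\int\eta\varphi\,dm_j-C_*\int\varphi\ln\varphi\,dm_j .$$
By Jensen's inequality, the sum of the last two terms is at most $C_*\ln\int e^{\eta/C_*}dm_j\leqslant C_*$. Since $3/p\leqslant\delta$ and $e^{C_*t}\leqslant2$, the lemma follows.
\end{proof}

\end{document}
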